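# Integrating a subalgebroid by germs of submanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moerdijk and Mrčun proved that a subalgebroid of the Lie algebroid of a Lie groupoid has a minimal and a maximal integration, and that it integrates to a subgroupoid exactly when its invariant foliation has trivial holonomy. We give a direct proof. The minimal integration is a space of germs of submanifolds, and one local lemma yields its smooth multiplication, its groupoid axioms and its universal property. We also prove their theorem on closures of subgroupoids without appealing to Molino's structure theorem.

## 1. Introduction

Let $G\rightrightarrows M$ be a source-connected Lie groupoid with source $s$, target $t$ and Lie algebroid $\mathfrak g$. Let $\mathfrak h\subset\mathfrak g$ be a subalgebroid over $M$ of rank $k$, and put $n=\dim M$. The right translates of $\mathfrak h$ form a foliation $F\subset\ker ds$ of $G$.

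The base $M$ is Hausdorff and second countable, and source fibres of Lie groupoids are Hausdorff. Other manifolds need not be Hausdorff or second countable. A source-connected Lie groupoid is automatically second countable, being the union of the powers of a second countable open neighbourhood of its units. We write $H_x$ for the source fibre of a groupoid $H$ over $x$.

An *integration* is a source-connected Lie groupoid $H$ with a morphism $\iota:H\to G$ over $M$ that maps the algebroid of $H$ isomorphically onto $\mathfrak h$. By right invariance, $d\iota$ maps each tangent space of $H_x$ isomorphically onto a fibre of $F$. In particular $\iota$ is an immersion. A *map of integrations* is a Lie groupoid morphism commuting with the maps to $G$. It induces the identity on $\mathfrak h$.

**Theorem A** (Moerdijk–Mrčun [9, Theorem 2.3, Remark 2.4, Corollary 2.5]).

**(a)** There is an integration $H_{\min}$ to which every integration has a unique map. Every map of integrations is a surjective local diffeomorphism and a covering on source fibres.

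**(b)** The following are equivalent:

1. $F$ has trivial holonomy.
2. $H_{\min}\to G$ is injective.
3. Some integration $H\to G$ is injective.

**(c)** The source-simply connected cover $H_{\max}$ of $H_{\min}$ has a unique map to every integration. The map $H_{\min}\to G$ lifts to an immersion $H_{\max}\to\tilde G$ integrating $\mathfrak h\subset\mathfrak g$, where $\tilde G$ is the source-simply connected cover of $G$.

**(d)** As integrations, $H_{\min}\cong\mathrm{Hol}(G,F)/G$ and $H_{\max}\cong\mathrm{Mon}(G,F)/G$.

### Previous proofs

The proof in [9] takes (d) as the definition. It starts from the holonomy and monodromy Lie groupoids of $F$ (see [14]), lets $G$ act on them, and applies a quotient theorem for principal actions on Lie groupoids [8]. It deduces the universal properties from Crainic–Moerdijk [4, Proposition 1]. That proposition is the same statement for pair groupoids. Its proof uses a local structure lemma for foliation groupoids and their reduction to étale groupoids on transversals.

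Zambon [15], extending Androulidakis–Skandalis [1], treats singular subalgebroids. He constructs a topological groupoid as a quotient of an atlas of bisubmersions and identifies it with $H_{\min}$ in the regular case. Tribouillard–Zambon [13] extend this to local Lie groupoids. For Theorem A itself, the simplest earlier proof I know is that of [9].

### What is new

The statements are known, and the contribution is the proof. We show that a certain class of maps into $G$, visibly closed under products and inverses, has a terminal object. This object is then a Lie groupoid for formal reasons, and every integration maps to it because integrations belong to the class. The construction uses no foliation groupoid, no quotient of a manifold and no holonomy. Holonomy first enters in part (b), through a single formula.

Besides Frobenius' theorem and covering space theory, parts (a)–(c) use two textbook facts about a given Lie groupoid $A$ [3, Lecture 1].

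* **(S1)** The components of the units in the source fibres form an open subgroupoid of $A$.
* **(S2)** Suppose $A$ is source-connected. The homotopy classes of paths in source fibres that start at units, with the quotient of the compact-open topology, form a Lie groupoid $\tilde A$. Its product $[\beta][\alpha]$ is the class of $\alpha$ followed by $\beta\cdot\alpha(1)$. The endpoint map $\tilde A\to A$ is a morphism and a local diffeomorphism.

Fact (S2) describes the cover that appears in the statement of (c). It is not used for (a) or (b).

Several ideas are borrowed. The foliation $F$ is the starting point of [9]. Counting plaques to prove smoothness is the classical argument for Lie subgroups [2]. Germs of manifolds with two submersions, and uniqueness of maps between them, appear in Pradines [11] and Debord [5]. Our admissible maps are close to the leaf-preserving bisubmersions of [1] and the bisubmersions of [15].

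## 2. The minimal integration

Let $L_x$ be the leaf of $F$ through $1_x$, and put
$$K=\bigcup_{x\in M}L_x .$$
By right invariance, the leaf through an arrow $g:x\to y$ is $L_yg$. If $g\in L_x$, then $L_yg=L_x$. Hence $hg\in L_x$ for all $h\in L_y$, and $g^{-1}\in L_y$. So $K$ is a set-theoretic subgroupoid of $G$.

**Definition.** A smooth map $f:P\to G$ is *admissible* if $f(P)\subset K$ and both $sf$ and $tf$ are submersions. A *sheet* is an embedded submanifold of $G$ of dimension $n+k$ whose inclusion is admissible.

Since $s$ is a submersion that is constant on leaves, $G$ is covered by foliation charts $(x,u,v)$ in which $x=s$ and the plaques are the level sets of $(x,v)$. We call these charts *boxes*. A leaf is second countable, so it meets a box in countably many plaques.

**Lemma 1.** Let $f:P\to G$ be admissible and $p\in P$. Then $f$ maps a neighbourhood of $p$ into a sheet, and the germ of this sheet at $f(p)$ is unique. In any box around $f(p)$ it is the germ of a graph $\{v=\varphi(x)\}$, where
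$$v\circ f=\varphi\circ s\circ f\quad\text{near }p. \tag{1}$$

*Proof.* Shrink $P$ so that $f(P)$ lies in the box and $sf$ is a projection $X\times D\to X$, with $X\subset M$ open and $D$ a ball. Since $f(\{x\}\times D)\subset L_x$, the continuous map $v\circ f$ takes countably many values on the connected set $\{x\}\times D$. So it is constant there. This gives (1) with $\varphi$ smooth. Since $sf$ is open, (1) determines the germ of $\varphi$.

The graph $\{v=\varphi(x)\}$ has dimension $n+k$. It is a union of plaques that meet $f(P)$, so it lies in $K$. The restrictions of $s$ and $t$ to it are submersive at $f(p)$, because $sf$ and $tf$ factor through them. So near $f(p)$ the graph is a sheet.

Let $S$ be any sheet containing the image of a neighbourhood of $p$. Apply the first paragraph to the inclusion of $S$. Near $f(p)$, the sheet $S$ lies in a graph $\{v=\psi(x)\}$, and it equals that graph by dimension. Then $\psi$ also satisfies (1), so $\psi$ and $\varphi$ have the same germ. ∎

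Let $E$ be the set of germs $[S]_g$, where $S$ is a sheet and $g\in S$, and put $\pi([S]_g)=g$. Use the injections
$$j_S:S\to E,\qquad g\mapsto[S]_g$$
as charts. The set of points at which two sheets have the same germ is open in both, and the transition map on it is the identity. So $E$ is a manifold and $\pi:E\to G$ is an admissible immersion.

**Lifting property.** *Every admissible map $f:P\to G$ has exactly one smooth lift $\hat f:P\to E$.*

Indeed, let $\hat f(p)$ be the germ given by Lemma 1. On any open set that $f$ maps into a sheet $S$ we have $\hat f=j_S\circ f$, so $\hat f$ is smooth. Any continuous lift takes values locally in some $j_S(S)$. There it equals $j_S\circ f=\hat f$.

**Proposition 2.** With source $s\pi$ and target $t\pi$, the manifold $E$ is a Lie groupoid. The map $\pi$ is a morphism that identifies the algebroid of $E$ with $\mathfrak h$.

*Proof.* Consider the maps
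$$x\mapsto1_x,\qquad a\mapsto\pi(a)^{-1},\qquad (a,b)\mapsto\pi(a)\pi(b)$$
from $M$, $E$ and $E\times_ME$ to $G$. They are admissible, because $K$ is a subgroupoid and both projections $E\times_ME\to E$ are submersions. Define the unit $x\mapsto e_x$, the inverse and the product of $E$ to be their lifts.

These have the correct sources and targets, which are computed in $G$. Each remaining groupoid axiom equates two smooth lifts of one admissible map, so it holds by uniqueness. For associativity that map is $(a,b,c)\mapsto\pi(a)\pi(b)\pi(c)$. For the unit laws it is $\pi$. For the inverse laws it is $a\mapsto1_{s\pi(a)}$ or $a\mapsto1_{t\pi(a)}$.

Next, $E_x$ is Hausdorff. Points with different images are separated by $\pi$. Two distinct germs at the same point come from graphs of functions $\varphi,\psi$ with distinct germs at $x$. These graphs have no common germ at any point of $s^{-1}(x)$, so they give disjoint neighbourhoods in $E_x$.

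Finally, the $s$-fibres of a graph are plaques. So $d\pi$ maps the algebroid of $E$ isomorphically onto $\mathfrak h$. ∎

Define $H_{\min}\subset E$ to be the open source-connected subgroupoid given by (S1). It is an integration.

Let $\iota:H\to G$ be any integration. The fibre $H_x$ is connected and $\iota$ is tangent to $F$ along it, so $\iota(H_x)\subset L_x$. Thus $\iota$ is admissible and has a unique lift $\hat\iota:H\to E$. This lift is a morphism, because $\hat\iota(ab)$ and $\hat\iota(a)\hat\iota(b)$ lift the same admissible map on $H\times_MH$. Since $H$ is source-connected, $\hat\iota$ lands in $H_{\min}$.

This proves the first sentence of (a). The second is a standard covering argument (compare [4, Lemma 1]).

**Lemma 3.** For every integration, $\iota:H_x\to L_x$ is a covering.

*Proof.* It is a local diffeomorphism for every $x$. So the orbits $\iota(H_{t(g)})g$ of the left action of $H$ on $L_x$ are open. As $L_x$ is connected, there is only one orbit, and $\iota$ is onto.

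The fibres of $\iota$ are the orbits of the group $N=\iota^{-1}(1_x)$, which acts freely on $H_x$ by right translation. Hence, if $\iota$ is injective on an open set $O\subset H_x$, the preimage of $\iota(O)$ is the disjoint union of the sets $O\nu$ for $\nu\in N$. Each maps diffeomorphically onto $\iota(O)$. ∎

A map of integrations therefore restricts, on each source fibre, to a map of pointed connected coverings of $L_x$. So it is unique, and it is a covering on source fibres. As it commutes with the source submersions, it is a surjective local diffeomorphism. This proves (a).

## 3. The holonomy criterion

For a box, write $q=(x,v)$ for its transverse coordinates. Near a common point of two boxes we have $q'=c\circ q$, for a unique germ of diffeomorphism $c$. The holonomy $\mathrm{hol}_\gamma$ of a loop $\gamma$ in a leaf is the composite of these germs along a chain of boxes that covers $\gamma$ and returns to the first box.

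**Lemma 4.** Let $\gamma$ be a loop in $L_x$ based at $1_x$, and let $g_0$ be an arrow with target $x$. Then $\gamma g_0$ has trivial holonomy if and only if the lift of $\gamma$ to $H_{\min}$ starting at $e_x$ is closed.

*Proof.* Choose a local section $\beta$ of $t$ with $\beta(x)=g_0$ and with $s\beta$ an open embedding. Then $g\mapsto g\,\beta(s(g))$ is a diffeomorphism between open subsets of $G$ that preserves $F$ and takes $\gamma$ to $\gamma g_0$. So we may assume $g_0=1_x$.

Put $H=H_{\min}$. Take $a\in H_x$ and a box around $\pi(a)$. For fixed $g$, the map $b\mapsto\pi(b)g$ is tangent to $F$. So $q(\pi(b)g)$ is locally constant along the fibres of the submersion $H\times_MG\to G$, $(b,g)\mapsto g$. Hence there is a unique germ $r$ at $1_x$ with
$$q(\pi(b)g)=r(g)\qquad\text{for }(b,g)\text{ near }(a,1_x).$$

The same identity holds near $(a',1_x)$ for $a'\in H_x$ close to $a$, so $r$ is locally constant in $a$. Changing the box from $q$ to $c\circ q$ changes $r$ to $c\circ r$. For $a=e_x$, taking $b=e_{t(g)}$ gives $r=q$. Now move $a$ along the lift of $\gamma$. At its endpoint $a$ we obtain
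$$q(\pi(b)g)=\mathrm{hol}_\gamma(q(g))\qquad\text{for }(b,g)\text{ near }(a,1_x). \tag{2}$$

If $a=e_x$, taking $b=e_{t(g)}$ in (2) shows that $\mathrm{hol}_\gamma$ is the identity.

Conversely, suppose $\mathrm{hol}_\gamma$ is the identity. Taking $g=1_{s\pi(b)}$ in (2) gives $v(\pi(b))=v(1_{s\pi(b)})$ for $b$ near $a$. So $a$ is the germ at $1_x$ of the graph of $y\mapsto v(1_y)$. By Lemma 1 applied to the unit map, that germ is $e_x$. ∎

*Proof of (b).* Every loop in a leaf has the form $\gamma g_0$. By Lemma 4, $F$ has trivial holonomy exactly when each connected covering $(H_{\min})_x\to L_x$ has degree one. So 1 and 2 are equivalent. Clearly 2 implies 3. If the composite $H\to H_{\min}\to G$ is injective, then so is its second map, because the first is onto. So 3 implies 2. ∎

## 4. The maximal integration and the original models

*Proof of (c).* A morphism $f:A\to B$ of source-connected Lie groupoids over $M$ induces a continuous morphism $\tilde f:\tilde A\to\tilde B$, $[\alpha]\mapsto[f\alpha]$. It is smooth, because it covers $f$ through the local diffeomorphisms of (S2).

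For $f=\pi:H_{\min}\to G$, this gives the required immersion $H_{\max}\to\tilde G$. For $f=\hat\iota:H\to H_{\min}$, part (a) shows that $\tilde f$ is a bijective local diffeomorphism. This gives a map $H_{\max}\cong\tilde H\to H$. Uniqueness was shown after Lemma 3. ∎

Part (d) matches our groupoids with the definitions in [9], and nothing else here depends on it. Recall that $\mathrm{Mon}(G,F)$ and $\mathrm{Hol}(G,F)$ consist of the homotopy classes and the holonomy classes of paths in leaves. In their standard charts they have dimension $\dim G+k$, the endpoint map to $G\times G$ is an immersion, and a continuous family of leafwise paths has continuously varying classes.

*Proof of (d).* Let $(H,\Gamma)$ be $(H_{\max},\mathrm{Mon}(G,F))$ or $(H_{\min},\mathrm{Hol}(G,F))$. Define
$$\Theta:H\times_MG\to\Gamma,\qquad\Theta(a,g)=[(\iota\alpha)g],$$
where $\alpha$ is any path in a source fibre from the unit to $a$. By Lemmas 3 and 4, $a\mapsto\iota(a)g$ is the universal covering of the leaf through $g$ in the first case, and its holonomy covering in the second. So $\Theta$ is well defined and bijective.

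Locally, $\alpha$ can be chosen continuously in $a$. To see this, cover one such path by convex product charts for the source map, and take local sections through the subdivision points. Then join their values by straight segments in the fibres of these charts. So $\Theta$ is continuous.

The composite of $\Theta$ with the endpoint immersion is the immersion $(a,g)\mapsto(\iota(a)g,g)$. Hence $\Theta$ is a smooth immersion. The dimensions agree, so it is a diffeomorphism.

If $\alpha$ leads to $a$ and $\beta$ leads to $b$, then $\alpha$ followed by $\beta a$ leads to $ba$. So $\Theta$ is an isomorphism from the action groupoid $H\ltimes G$ to $\Gamma$. It turns the action $(a,g)g'=(a,gg')$ into right translation of paths. The quotient of $H\ltimes G$ by this action is $H$, by the first projection. Under this identification the canonical map $[\gamma]\mapsto\gamma(1)\gamma(0)^{-1}$ becomes $\iota$. ∎

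This completes the proof of Theorem A.

## 5. Closures of subgroupoids

The foliation $F$ is *transversely complete* if every tangent vector of $G$ extends to a complete vector field whose flow preserves $F$.

**Theorem B** ([9, Theorem 3.7 and Introduction]). Suppose that $G$ is Hausdorff, $M$ is connected and $F$ is transversely complete. Then $H=H_{\min}\to G$ is injective, and the closure of its image $K$ is an embedded Lie subgroupoid. Moreover, $H$ is embedded if and only if $K$ is closed. In that case the projection $G\to G/H$ onto the space of cosets $Hg$ is a locally trivial fibre bundle.

In [9] this is deduced from Molino's structure theorem [10]. Steps 1–3 below prove the needed part of that theorem directly, by the von Neumann–Cartan argument for closed subgroups (see [7, Chapter 20]). Step 4 follows [9]. We use two classical facts.

* Euler's method for a smooth vector field converges for short times, also when each step of size $\varepsilon$ has an additional uniform error $o(\varepsilon)$ (see [6]).
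* Godement's criterion [12]: if an equivalence relation $R\subset G\times G$ is a closed embedded submanifold and $\mathrm{pr}_1:R\to G$ is a submersion, then $G/R$ is a Hausdorff manifold and $G\to G/R$ is a submersion.

*Proof.* Write $\phi^Y_\tau$ for the flow of a vector field $Y$. Given $p\in G$, choose complete $F$-preserving fields $Y_1,\dots,Y_d$ that form a basis at $p$. For $w\in\mathbb R^d$ put
$$Y_w=\sum_j w_jY_j,\qquad \Phi_w=\phi^{Y_1}_{w_1}\circ\dots\circ\phi^{Y_d}_{w_d}.$$
The diffeomorphisms $\Phi_w$ permute the leaves. The map $w\mapsto\Phi_w(p)$ is a diffeomorphism from a neighbourhood $\Omega$ of $0$ onto a neighbourhood $O$ of $p$.

A leafwise loop $\gamma$ at $p$ deforms to leafwise loops $\Phi_w\circ\gamma$ through all nearby points. So its holonomy is trivial, and $H\to G$ is injective by Theorem A(b).

*Step 1: the leaf closures partition $G$.* Let $L$ be the leaf through $p$, and suppose $p\in\overline{L'}$ for a leaf $L'$. There are $w^i\to0$ with $\Phi_{w^i}(p)\in L'$, and therefore $\Phi_{w^i}(L)=L'$. Since $\Phi_{w^i}^{\pm1}\to\mathrm{id}$ pointwise, $\overline L=\overline{L'}$.

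Put $C=\overline L$. It follows that $\Phi_w(p)\in C$ implies $\Phi_w(C)=C$.

*Step 2: $C$ is a submanifold.* Say that a vector field *preserves* $C$ if each of its integral curves that meets $C$ stays in $C$. Choose such fields $Z_1,\dots,Z_m$, independent at $p$, with $m$ maximal. Let $T$ be the span of their values at $p$. Choose a subspace $W\subset\mathbb R^d$ that $w\mapsto Y_w(p)$ maps onto a complement of $T$.

We claim that $\Phi_w(p)\notin C$ for small nonzero $w\in W$. Otherwise there are nonzero $w^i\in W$ with
$$\Phi_{w^i}(C)=C,\qquad \varepsilon_i=|w^i|\to0,\qquad w^i/\varepsilon_i\to\omega\in W\setminus\{0\}.$$
In coordinates near any $c\in C$ we have $\Phi_{w^i}^{\pm1}=\mathrm{id}\pm\varepsilon_iY_\omega+o(\varepsilon_i)$, locally uniformly. By convergence of Euler's method,
$$\phi^{Y_\omega}_\tau(c)=\lim_i\,\Phi_{w^i}^{\lfloor\tau/\varepsilon_i\rfloor}(c)\in C\qquad\text{for small }|\tau|.$$
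So the set of times at which an integral curve of $Y_\omega$ lies in $C$ is open as well as closed. Thus $Y_\omega$ preserves $C$. But $Y_\omega(p)\notin T$, which contradicts the maximality of $m$.

Consequently, in the chart
$$\mathbb R^m\times W\ni(z,w)\mapsto\phi^{Z_1}_{z_1}\cdots\phi^{Z_m}_{z_m}\Phi_w(p),$$
defined near $0$, the set $C$ is $\{w=0\}$. By Step 1 the same argument applies at every point of $C$.

*Step 3: the leaf closures are the fibres of a bundle.* Let $R$ be the relation of lying in the same leaf closure. The diffeomorphism
$$\Omega\times G\to O\times G,\qquad(w,g)\mapsto(\Phi_w(p),\Phi_w(g))$$
takes $\Omega\times C$ onto $R\cap(O\times G)$. So Godement's criterion gives a submersion $\rho:G\to Q=G/R$ onto a Hausdorff manifold.

The map $w\mapsto\rho\Phi_w(p)$, for small $w\in W$, is a chart of $Q$. Over this chart, $(w,c)\mapsto\Phi_w(c)$ with $c\in C$ trivializes $\rho$. Its smooth inverse is $g\mapsto(w,\Phi_w^{-1}(g))$, where $w$ is the coordinate of $\rho(g)$.

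*Step 4: conclusion.* The source map descends to $Q\to M$. The map $\sigma(x)=\rho(1_x)$ is a section of it, hence a closed embedding. So
$$\rho^{-1}(\sigma(M))=\bigcup_x\overline{L_x}$$
is a closed embedded submanifold on which $s$ is a submersion with connected fibres. It contains $K$ as a dense subset, so it equals $\overline K$. For $g\in\overline{L_x}$ with target $y$, Step 1 gives $\overline{L_y}\,g=\overline{L_x}$. As in Section 2, this makes $\overline K$ a subgroupoid, and hence an embedded Lie subgroupoid.

If $K$ is closed, then $H\to\overline K$ is a bijective immersion of second countable manifolds. So it is a diffeomorphism, and $H$ is embedded.

Conversely, let $H$ be embedded. Then $L_x=K\cap s^{-1}(x)$ is locally closed, hence open in $\overline{L_x}$. The leaf through any point of $\overline{L_x}$ is dense in $\overline{L_x}$, so it meets $L_x$ and therefore equals $L_x$. Thus $\overline{L_x}=L_x$ and $\overline K=K$. All the cosets $L_xg$ are then closed, so $G\to G/H$ is the bundle $\rho$. ∎
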